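\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}

\begin{document}

\begin{center}
{\Large\bf Relativistic tidal heating of arbitrary quasi-local
energy expressions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Purdue, Favata, Booth and Creighton, and So recovered the Newtonian
tidal heating from particular pseudo-tensors and quasi-local
expressions, for a slowly varying quadrupole in a weak field. The
values reported for the M\o ller pseudo-tensor disagree. We treat all
differentiable energy expressions at once, with no gauge condition,
multipole truncation or slow-motion assumption. In a weak field, an
expression gives the correct mean heating if and only if it gives the
correct mass for all time-independent linearized vacuum fields. This
condition remains sufficient on every stationary vacuum background.
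Among the Lorentz covariant super-potentials linear in the connection,
it selects exactly those whose leading term is
$\lambda\,$(Freud)$\,+\,(1-\lambda)\,$(M\o ller). Around a
Schwarzschild mass with an isometrically matched flat reference, their
heating is multiplied by $1+(1-\lambda)M/(r-2M)$, so only the Freud type
remains correct.
\end{abstract}

\section{Introduction}
A body in a changing tidal field absorbs energy from it. The volcanoes
of Io are the familiar example~\cite{Peale}. In Newtonian gravity the
work rate is $-\frac12\dot I_{ij}E_{ij}$, where $I_{ij}$ is the
quadrupole moment of the body and $E_{ij}$ is the tidal field. Thorne
argued that general relativity gives the same rate however its energy
is localized~\cite{Thorne}. This was checked by Purdue for the
Landau-Lifshitz pseudo-tensor~\cite{Purdue}, by Favata for several
others~\cite{Favata}, and by Booth and Creighton for the Brown-York
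energy~\cite{Booth}. So verified it for a two-parameter family of
Hamiltonian boundary expressions~\cite{SoH} and for a
thirteen-parameter family of super-potentials~\cite{So13}. Both families
are of Freud type, which means that they agree with the Freud
super-potential at linear order. All these calculations use a slowly
varying quadrupole and a sphere in a weak field. Racine included all
multipoles within one post-Newtonian scheme~\cite{Racine}.

These checks do not determine which expressions obey Thorne's claim,
and beyond the Freud type the answers conflict. Favata found the
standard heating for the M\o ller pseudo-tensor. So later found
zero~\cite{So17}, and then concluded that half of the M\o ller
super-potential gives the standard value while the whole does
not~\cite[section 3.3]{So20}.

Here we give a necessary and sufficient condition. A heated body gains
mass, so its metric drifts at second order in the tidal amplitude. We
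show that the mean drift is a time-independent linearized vacuum field,
and that the mean heating reported by any energy expression is the
energy that it assigns to this field. The dynamical question thereby
becomes a stationary one (Theorem~\ref{t1}). We then classify the
super-potentials, which decides the M\o ller question in Favata's favour
(Theorem~\ref{t2}). Next we extend the result of~\cite{SoH} to every
stationary vacuum background, surface, gauge and frequency
(Theorem~\ref{t3}). Finally we show that the Freud type, although not
needed in a weak field, is singled out in a strong one
(Theorem~\ref{t4}). Throughout, \emph{heating} means a time-averaged
rate. The average removes the exchangeable interaction energy
$E_{\rm int}$, which does depend on the expression.

\section{Technical background}
We follow the conventions of~\cite{MTW} with $G=c=1$. Greek indices are
spacetime indices, Latin ones are spatial, and a dot is $\partial_t$.
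Let $\Sigma$ be a coordinate shell $r_1\le r\le r_2$ around the body,
and let $S$ be any smooth closed surface in its interior that encloses
the body. Nothing is assumed about $r<r_1$. The background $\bar g$ is
any smooth vacuum metric on $\mathbb R\times\Sigma$ that is independent
of $t$, and $N=\partial_t$. By a \emph{weak field} we mean
$\bar g=\eta$; the mass of the body is then part of the perturbation.
Expand the Einstein tensor as
\[
G^{\mu\nu}[\bar g+h]=G_1^{\mu\nu}(h)+G_2^{\mu\nu}(h,h)+\cdots,
\]
with $G_1$ linear and $G_2$ symmetric and bilinear. Let $\mathcal S$ be
the space of smooth time-independent solutions of $G_1(s)=0$ on
$\mathbb R\times\Sigma$.

A \emph{process} is a family of metrics $g=\bar g+h$, labelled by
$\epsilon\to0$ and defined on $[-1,\epsilon^{-1}+1]\times\Sigma$, such
that
\begin{equation}\label{process}
h=O(\epsilon),\qquad G^{\mu\nu}[g]=O(\epsilon^3).
\end{equation}
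The symbol $O(\epsilon^n)$ denotes a bound, uniform on the domain, for
the quantity and for each of its coordinate derivatives. Exact vacuum
solutions are included. The power will be $O(\epsilon^2)$, so
$\epsilon^{-1}$ is the time needed to absorb an energy comparable with
the perturbation itself.

Fix a smooth $\chi\ge0$ with support in $(0,1)$ and unit integral, and
define the mean $\langle f\rangle=\epsilon\int\chi(\epsilon t)f(t)\,dt$.
Integration by parts gives
\begin{equation}\label{mean}
\langle\partial_t^nf\rangle
=(-\epsilon)^n\epsilon\int\chi^{(n)}(\epsilon t)f(t)\,dt,\qquad
|\langle\partial_t^nf\rangle|\le C_n\epsilon^n\sup|f| .
\end{equation}
If $f$ is only continuous, the first formula defines its mean rate.

An \emph{energy expression} is a real functional $H$ of the metric on
$[-1,1]\times\Sigma$ that, in some $C^k$ norm, is continuous near
$\bar g$ and differentiable at $\bar g$:
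\begin{equation}\label{expr}
H[\bar g+h]=H[\bar g]+H'(h)+o(\|h\|_{C^k}).
\end{equation}
Its value $H(t)$ at time $t$ is obtained by translating the metric in
time. It need not be local or covariant. A super-potential with
$\partial_\nu U_\alpha{}^{\mu\nu}
=16\pi\sqrt{-g}\,(T_\alpha{}^\mu+t_\alpha{}^\mu)$ gives, in vacuum,
\begin{equation}\label{HU}
H=-\frac1{16\pi}\oint_S U_0{}^{0j}\,dS_j,\qquad
\dot H=\oint_S\sqrt{-g}\,t_0{}^j\,dS_j ,
\end{equation}
where $dS_j$ is the outward coordinate surface element. Thus
$\langle\dot H\rangle$ is the heating computed by the pseudo-tensor
method.

We compare it with a work rate built from the symplectic current. The
ingredients are standard~\cite{IyerWald,HollandsWald}. Put
\begin{align*}
\theta^\mu(g;k)&=\frac{\sqrt{-g}}{16\pi}g^{\mu\alpha}g^{\beta\gamma}
(\nabla_\gamma k_{\alpha\beta}-\nabla_\alpha k_{\beta\gamma}),&
\Theta_g(k)&=\oint_S\theta^j\,dS_j,\\
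Q^{\mu\nu}(g)&=\frac{\sqrt{-g}}{16\pi}
(\nabla^\nu N^\mu-\nabla^\mu N^\nu),&
q[g]&=\oint_SQ^{0j}\,dS_j .
\end{align*}
Since $\dot g_{\mu\nu}=2\nabla_{(\mu}N_{\nu)}$, the Ricci identity gives
$\theta^\mu(g;\dot g)=\partial_\nu Q^{\mu\nu}
+\sqrt{-g}\,R^\mu{}_0/8\pi$. Integrating over $S$,
\begin{equation}\label{noether}
\dot q+\Theta_g(\dot g)=\mathcal R,\qquad
\mathcal R=\frac1{8\pi}\oint_S\sqrt{-g}\,R^j{}_0\,dS_j .
\end{equation}
Let $b(h,k)$ be the term of $\Theta_{\bar g+h}(k)$ linear in $h$, let
$q'(h)$ be the term of $q[\bar g+h]$ linear in $h$, and define
\begin{gather}
\Omega(h,k)=b(h,k)-b(k,h),\qquad
P(h)=-\tfrac12\Omega(h,\dot h),\nonumber\\
m(h)=q'(h)+\Theta_{\bar g}(h).\label{defs}
\end{gather}
As $b(h,\dot h)=\frac12\partial_tb(h,h)-P(h)$, equation (\ref{noether})
becomes, for any $h=O(\epsilon)$,
\begin{equation}\label{balance0}
\frac d{dt}\Big[q+\Theta_{\bar g}(h)+\tfrac12b(h,h)\Big]
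=P(h)+\mathcal R+O(\epsilon^3).
\end{equation}
In a process $\mathcal R=O(\epsilon^3)$, and hence
\begin{equation}\label{balance}
P(h)=\frac d{dt}\big[m(h)+O(\epsilon^2)\big]+O(\epsilon^3).
\end{equation}
The functional $m$ is the linearized mass of Abbott and
Deser~\cite{AD,IyerWald}. It vanishes on $\pounds_\xi\bar g$ for every
$\xi$. Its values on two surfaces differ by the integral of a component
of $G_1(h)$ between them. For $\bar g=\eta$ it is the ADM integral
\begin{equation}\label{ADM}
m(h)=\frac1{16\pi}\oint_S(\partial_kh_{kj}-\partial_jh_{kk})\,dS_j .
\end{equation}
We define the \emph{mean work rate} by
\begin{equation}
\dot W=\langle P(h)\rangle .
\end{equation}
A change of $S$, or a coordinate change $x\to x+O(\epsilon)$, alters
$m(h)$ by $O(\epsilon^2)$. By (\ref{mean}) and (\ref{balance}) it alters
$\dot W$ only by $O(\epsilon^3)$.

To confirm that $\dot W$ is the usual tidal work, take $\bar g=\eta$.
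Let $w$ be a linearized vacuum field made of finitely many nonzero
frequencies, and let an overline denote the average over all time.
Suppose that $h=\epsilon w+k+O(\epsilon^2)$, where the slow part obeys
$k=O(\epsilon)$ and $\dot k=O(\epsilon^2)$. Since
$\Omega(k,\dot w)=\partial_t\Omega(k,w)+O(\epsilon^2)$, we have
$\dot W=\epsilon^2\overline{P(w)}+O(\epsilon^3)$. Also, the
$\epsilon^2$ term of (\ref{balance0}) for the metric $\eta+\epsilon w$
gives
\begin{equation}\label{PG}
\overline{P(w)}=\frac1{8\pi}\oint_S\overline{G_2^{0j}(w,w)}\,dS_j .
\end{equation}
This is the inward energy flux of the effective stress tensor
$-G_2/8\pi$.

Now let $w=w_{\rm b}+w_{\rm e}$, where the external field $w_{\rm e}$ is
a regular vacuum field in the whole ball. The field $w_{\rm b}$ of the
body is the outgoing multipole solution of~\cite{Thorne80}, with
finitely many symmetric trace-free moments $I_L(t)$ and $J_L(t)$,
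$\ell\ge2$. With $L=i_1\cdots i_\ell$, its effective source is
\begin{align*}
T^{00}&=\sum_\ell\frac{(-1)^\ell}{\ell!}I_L\partial_L\delta^3,\\
T^{0i}&=-\sum_\ell\frac{(-1)^\ell}{\ell!}
\Big[\dot I_{iL-1}\partial_{L-1}
+\frac{\ell}{\ell+1}\varepsilon_{iab}J_{bL-1}\partial_{aL-1}\Big]\delta^3,\\
T^{ij}&=\sum_\ell\frac{(-1)^\ell}{\ell!}
\Big[\ddot I_{ijL-2}\partial_{L-2}
+\frac{2\ell}{\ell+1}\varepsilon_{ab(i}\dot J_{j)bL-2}
\partial_{aL-2}\Big]\delta^3 .
\end{align*}
The form $\Omega(h,k)$ is the flux of a current with divergence
$[G_1^{\mu\nu}(h)k_{\mu\nu}-G_1^{\mu\nu}(k)h_{\mu\nu}]/16\pi$, as follows
by antisymmetrizing the second variation of $\sqrt{-g}R/16\pi$. By
Gauss's theorem, $\overline{P(w_{\rm e})}=0$ and the cross term in
$\overline{P(w)}$ is
$-\frac12\overline{\int T^{\mu\nu}k_{\mu\nu}\,d^3x}$ with
$k=\dot w_{\rm e}$. Move all derivatives onto $k$ and use
\begin{align*}
\partial_i\partial_jk_{00}-2\partial_{(i}\dot k_{j)0}+\ddot k_{ij}
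&=-2R_{i0j0}(k),\\
\varepsilon_{iab}\partial_a(\dot k_{ij}-\partial_jk_{0i})
&=-\varepsilon_{bpq}R_{pqj0}(k).
\end{align*}
The result is
\begin{equation}\label{multipole}
\overline{P(w)}=-\sum_{\ell\ge2}\frac1{\ell!}
\Big(\overline{\dot I_LE_L}
+\frac{2\ell}{\ell+1}\overline{\dot J_LB_L}\Big)-\mathcal F .
\end{equation}
Here $E_L$ and $B_L$ are the symmetric trace-free parts of
$\partial_{L-2}R_{i0j0}$ and
$\frac12\partial_{L-2}\varepsilon_{ipq}R_{pqj0}$ for $w_{\rm e}$ at the
origin. By (\ref{PG}), $\mathcal F=-\overline{P(w_{\rm b})}$ is the
power of the body's own radiation. The first term of (\ref{multipole})
is the mean of $-\frac12\dot I_{ij}E_{ij}$. These multipole couplings
are known~\cite{Racine,Ross}; we need them only to identify $\dot W$.

\section{General quasi-local energy expressions}
We say that $H$ has \emph{heating factor} $K$ if
\begin{equation}\label{factor}
\langle\dot H\rangle=K\dot W+o(\epsilon^2)\quad\text{in every process.}
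\end{equation}
Thorne's claim for $H$ is that this holds with $K=1$.

Define the \emph{drift} $D=\langle\dot h\rangle$, regarded as a
time-independent tensor field. For $|\tau|\le1$ also put
$\tilde D(\tau,x)=\langle\dot h(\cdot+\tau,x)\rangle$. By (\ref{mean}),
$\tilde D=O(\epsilon^2)$ and $\partial_\tau\tilde D=O(\epsilon^3)$. Thus
$\tilde D=D+O(\epsilon^3)$.

Now take the mean rate of the relation $G_1(h)=O(\epsilon^2)$, which
follows from (\ref{process}), and of the time translates of
(\ref{expr}). Take also the mean of (\ref{balance}). The maps $G_1$,
$H'$ and $m$ are linear and continuous and have no explicit time
dependence, so they commute with the mean. By (\ref{mean}), the mean
rate of each remainder is smaller than its bound by a factor $\epsilon$.
Replacing $\tilde D$ by $D$, we get
\begin{equation}\label{drift}
G_1(D)=O(\epsilon^3),\qquad
\langle\dot H\rangle=H'(D)+o(\epsilon^2),\qquad
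\dot W=m(D)+O(\epsilon^3).
\end{equation}
Consider therefore the condition
\begin{equation}\label{criterion}
H'(s)=K\,m(s)\quad\text{for all }s\in\mathcal S .
\end{equation}

\emph{Sufficiency.} The fields $\epsilon^{-2}D$ are bounded in every
$C^k(\Sigma)$. By the Arzel\`a-Ascoli theorem, every sequence
$\epsilon\to0$ has a subsequence along which they converge smoothly.
Call the limit $s$ a \emph{limiting drift}. It lies in $\mathcal S$ by
the first relation in (\ref{drift}). If $H'-Km$ vanishes on all limiting
drifts, then $(H'-Km)(D)=o(\epsilon^2)$, and (\ref{drift}) gives
$\langle\dot H\rangle=K\dot W+o(\epsilon^2)$. In particular,
(\ref{criterion}) implies (\ref{factor}).

\emph{Necessity for $\bar g=\eta$.} Call $s\in\mathcal S$
\emph{attainable} if some process has $D=\epsilon^2s+O(\epsilon^3)$. By
(\ref{drift}), equation (\ref{factor}) implies $H'(s)=Km(s)$ for every
attainable $s$. It is enough to show that these fields span
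$\mathcal S$. We do this in three steps.

First we solve the linearized equations in the shell. A conserved
time-independent symmetric tensor $\tau$ has energy, force and torque
fluxes
\[
\Phi(\tau)=\Big(\oint_S\tau^{0j}dS_j,\ \oint_S\tau^{ij}dS_j,\
\oint_S\varepsilon_{ikl}x^k\tau^{lj}dS_j\Big),
\]
which do not depend on $S$. For conserved $\tau$, the equation
$G_1(p)=\tau$ has a smooth solution with the same time dependence as
$\tau$ in the following two cases.
\begin{itemize}
\item[(i)] $\tau\propto e^{-i\omega t}$ with $\omega\ne0$. Extend
$\tau^{jk}$ to $\mathbb R^3$ with compact support, and put
$\tau^{0j}=\partial_k\tau^{jk}/i\omega$ and
$\tau^{00}=\partial_j\tau^{0j}/i\omega$.
\item[(ii)] $\tau$ is time independent and $\Phi(\tau)=0$. Then
$\tau^{0j}$ is a curl. By Gurtin's theorem~\cite{Gurtin}, a smooth
symmetric stress with zero force and torque through every closed surface
is the double curl of a symmetric tensor, and this applies to
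$\tau^{jk}$. Extend the two potentials and $\tau^{00}$ to $\mathbb R^3$
with compact support.
\end{itemize}
In each case we have extended $\tau$ to a conserved source of compact
spatial support. The retarded integral in the harmonic gauge gives $p$.

Second we construct processes. Let $s\in\mathcal S$, and let $w$ be
either zero or a real linearized vacuum field of one nonzero frequency.
The tensor $G_1(ts)$ is time independent because $G_1(s)=0$. By the
Bianchi identity it is conserved, and so are $G_2(w,w)$, $G_2(w,s)$ and
$G_2(s,s)$. Suppose that
\begin{equation}\label{solv}
\Phi\big(G_1(ts)\big)+\Phi\big(\overline{G_2(w,w)}\big)=0,\qquad
\Phi\big(G_2(s,s)\big)=0 .
\end{equation}
The first step then provides fields $p_0,p_1,p_2$, periodic or constant
in time, with
\begin{gather*}
G_1(p_0)=-G_1(ts)-G_2(w,w),\\
G_1(p_1)=-2G_2(w,s),\qquad G_1(p_2)=-G_2(s,s).
\end{gather*}
With $u=\epsilon t$, put
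\begin{equation}\label{twotime}
g=\eta+\epsilon(w+us)+\epsilon^2(p_0+up_1+u^2p_2).
\end{equation}
Here $u$ is bounded and $\dot u=\epsilon$. The terms of $G[g]$ of orders
$\epsilon$ and $\epsilon^2$ cancel by construction, so $g$ is a process.
Its drift is $\epsilon^2s+O(\epsilon^3)$, by (\ref{mean}) and
$\dot w=-\omega^{-2}\partial_t^3w$. Thus (\ref{solv}) makes $s$
attainable.

Third we decompose an arbitrary $s\in\mathcal S$. Extend it to a smooth
time-independent field on $\mathbb R^3$, and let $8\pi T$ be the part of
$G_1(s)$ supported in $r\le r_1$. This $T$ is smooth and conserved. Let
$s_-$ be its decaying harmonic gauge field and put $s_+=s-s_-$. Then
$s_+$ is a vacuum field in the whole ball $r\le r_2$. All the fluxes
(\ref{solv}) for $s_+$ and $w=0$ vanish by Gauss's theorem, so $s_+$ is
attainable.

The field $s_-$ belongs to the subspace $\mathcal S_-$ of solutions that
extend to all $r\ge r_1$ with $\partial^ks=O(r^{-1-k})$. On this
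subspace $G_2(s,s)=O(r^{-4})$, so the second condition in (\ref{solv})
holds. For the first condition, the Bianchi identity gives
$\partial_j[G_1(ts)-tG_1(s)]^{\mu j}=-8\pi T^{\mu0}$ inside $S$. Hence
\[
\Phi\big(G_1(ts)\big)=-8\pi\int
\big(T^{00},\ T^{i0},\ \varepsilon_{ikl}x^kT^{l0}\big)\,d^3x .
\]
The middle entry vanishes because $T^{i0}=\partial_j(x^iT^{j0})$. The
other entries are the mass and the spin, which can be chosen freely.
Therefore $s\mapsto\Phi(G_1(ts))$ maps $\mathcal S_-$ onto the
four-dimensional space $V$ of fluxes with zero force. Every element of
its kernel is attainable with $w=0$.

Now choose four outgoing mass quadrupole waves $w_a$. One has an
oscillating axisymmetric moment, and the other three have moments
rotating about the three axes. By the quadrupole
formulas~\cite{MTW,Thorne80}, each carries positive energy and no
momentum. The first carries no angular momentum, and each of the others
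carries nonzero angular momentum along its own axis. The four fluxes
$\Phi(\overline{G_2(w_a,w_a)})$ are thus a basis of $V$. Choose
$s_a\in\mathcal S_-$ satisfying (\ref{solv}) with $w_a$. These fields
are attainable, and together with the kernel they span $\mathcal S_-$.
We have proved our main result.

\begin{theorem}\label{t1}
On any stationary vacuum background, an energy expression $H$ that
satisfies $H'=Km$ on $\mathcal S$ has heating factor $K$. In a weak
field this condition is also necessary. In particular, Thorne's claim
holds for $H$ in a weak field if and only if $H'$ equals the ADM mass on
all time-independent linearized vacuum fields.
\end{theorem}

\subsection{M\o ller and Freud super-potentials}
Take $\bar g=\eta$. Consider a super-potential that is linear in the
connection, has coefficients smooth in $g$, and is covariant under the
full Lorentz group. Only three contractions are available at leading
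order. In the notation of~\cite{So20},
\begin{equation}\label{three}
U_\alpha{}^{\mu\nu}=\sqrt{-g}\,\big(
a_1\delta^\tau_\alpha\Gamma^{\rho\lambda}{}_\lambda
+a_2\delta^\rho_\alpha\Gamma^{\lambda\tau}{}_\lambda
+a_3\Gamma^{\tau\rho}{}_\alpha\big)\delta^{\mu\nu}_{\rho\tau}
+O\big((g-\eta)\Gamma\big).
\end{equation}
The Freud type has $(a_1,a_2,a_3)=(1,1,1)$. It includes the Einstein,
Landau-Lifshitz, Bergmann-Thomson, Papapetrou, Weinberg and Goldberg
expressions. The M\o ller super-potential has $(0,0,2)$.

On a time-independent field, (\ref{HU}) gives $H'=a_1Z+a_2Y+a_3X$, where
\begin{gather*}
X=-\frac1{16\pi}\oint_S\partial_js_{00}\,dS_j,\qquad
Y=\frac1{32\pi}\oint_S\partial_j(s_{00}-s_{kk})\,dS_j,\\
Z=\frac1{16\pi}\oint_S\Big[\partial_ks_{kj}
+\tfrac12\partial_j(s_{00}-s_{kk})\Big]dS_j .
\end{gather*}
By (\ref{ADM}), $X+Y+Z=m$.

On $\mathcal S$ we also have $X=m/2$, the linearized equality of the
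Komar and ADM masses. To see this in a shell, note that $X$ and $m$ are
independent of $S$, by the linearized equations $R_{00}=0$ and
$G_{00}=0$. We may therefore take a sphere and average $s$ over
rotations. Writing $s_{ij}dx^idx^j=A(r)\,dr^2+C(r)\,r^2d\Omega^2$, we
find
\begin{equation}\label{sph}
m=\frac r2\,(A-C-r\partial_rC),\qquad X=-\frac{r^2}4\,\partial_rs_{00}.
\end{equation}
The linearized equation $G_{rr}=0$ reads
$r\partial_rs_{00}+A-C-r\partial_rC=0$, which is $X=m/2$. Consequently
\begin{equation}\label{Hprime}
H'(s)=\tfrac12(a_2+a_3)\,m(s)+(a_1-a_2)\,Z(s),\qquad s\in\mathcal S .
\end{equation}

The functional $Z$ is not a multiple of $m$. The pure gauge field
$s_{ij}=\partial_i\partial_jr^4$, $s_{0\mu}=0$, has $m=0$, whereas its
$Z$ is $15/4\pi$ times the volume enclosed by $S$. This field is the
limiting drift of the metric obtained by pulling $\eta$ back along
$x^i\to x^i+\frac12\epsilon^2t\,\partial_ir^4$. If $a_1\ne a_2$, the
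expression thus reports heating in an exactly flat spacetime.
Theorem~\ref{t1} now gives the classification.

\begin{theorem}\label{t2}
In a weak field, the super-potential (\ref{three}) has a heating factor
if and only if $a_1=a_2$, and then $K=\frac12(a_2+a_3)$. It satisfies
Thorne's claim if and only if, for some real $\lambda$,
\begin{equation}\label{line}
(a_1,a_2,a_3)=\lambda\,(1,1,1)+(1-\lambda)\,(0,0,2).
\end{equation}
\end{theorem}

The M\o ller pseudo-tensor therefore gives the standard heating in every
process, which extends Favata's result. Half of it, $(0,0,1)$, gives
half the heating. The same is true of the quasi-local M\o ller boundary
term as normalized in~\cite{SoH}, since it has the same surface
integral.

We can also compare with the harmonic gauge calculations. The integrand
of $Z$ is the linearization of $\Gamma^{j\lambda}{}_\lambda$. In that
gauge $Z(D)=O(\epsilon^3)$, so (\ref{Hprime}) gives the ratio
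$\frac12(a_2+a_3)$ for every $a_1$. The cases $(0,1,0)$ and $(0,0,1)$
were proposed in~\cite{So17} and~\cite{So20}, respectively, as giving
the full heating without being of Freud type. Each gives one half.

The discrepancy for $(0,0,1)$ can be read off from (\ref{balance0}).
Here $H=q$, so
\[
\langle\dot H\rangle=\dot W-\Theta_\eta(D)+O(\epsilon^3).
\]
Holding the mass constant, as in~\cite{So20}, discards the second term.
But the mass is constant only at first order. At second order
(\ref{drift}) forces it to change at the rate $\dot W$. Since
$\Theta_\eta=m-X=m/2$ on $\mathcal S$, the discarded term cancels half
of the first.

\subsection{Relativistic boundary expressions in a strong field}
Let $\bar g$ now be any stationary vacuum metric, for example the Kerr
metric or the exterior of a rotating star, and use it as the reference.
Write $\Delta\Gamma=\Gamma-\bar\Gamma$ and
$\Delta\mathfrak g^{\mu\nu}
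=\sqrt{-g}\,g^{\mu\nu}-\sqrt{-\bar g}\,\bar g^{\mu\nu}$. We take
$H=-\frac1{16\pi}\oint_SU^{0j}dS_j$ with
\begin{align}
U^{\mu\nu}={}&-\sqrt{-g}\,g^{\beta\sigma}
\Delta\Gamma^\lambda{}_{\beta\gamma}
\delta^{\gamma\mu\nu}_{\lambda\sigma\alpha}N^\alpha
+\Delta\mathfrak g^{\mu\beta}\bar\nabla_\beta N^\nu
-\Delta\mathfrak g^{\nu\beta}\bar\nabla_\beta N^\mu\nonumber\\
&+\sqrt{-g}\,N^\alpha\big(
c_1h^{\lambda\pi}\Delta\Gamma^\sigma{}_{\alpha\pi}
\delta^{\mu\nu}_{\lambda\sigma}
+c_2h^{\beta\sigma}\Delta\Gamma^\tau{}_{\lambda\beta}
\delta^{\lambda\mu\nu}_{\tau\sigma\alpha}\big).\label{CN}
\end{align}
The first line is the boundary term of~\cite{ChenNester,KBL}. For
$\bar g=\eta$, (\ref{CN}) is the two-parameter family of~\cite{SoH}.
Expanding the Kronecker delta shows that the first line equals
\begin{gather*}
-16\pi\big[Q^{\mu\nu}(g)-Q^{\mu\nu}(\bar g)\big]
-\sqrt{-g}\,(N^\mu v^\nu-N^\nu v^\mu),\\
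v^\nu=g^{\beta\gamma}\Delta\Gamma^\nu{}_{\beta\gamma}
-g^{\beta\nu}\Delta\Gamma^\gamma{}_{\beta\gamma}.
\end{gather*}
The linear part of $\sqrt{-g}\,v^\nu$ is $16\pi\theta^\nu(\bar g;h)$,
and the second line of (\ref{CN}) is of second order. By (\ref{defs}),
$H=m(h)+O(\epsilon^2)$. Equation (\ref{balance}) then yields the
following.

\begin{theorem}\label{t3}
For every stationary vacuum reference $\bar g$, every surface $S$, all
$c_1,c_2$ and every process, the expression (\ref{CN}) satisfies
$\dot H=P(h)+\dot E_{\rm int}+O(\epsilon^3)$ with
$E_{\rm int}=O(\epsilon^2)$. Hence
$\langle\dot H\rangle=\dot W+O(\epsilon^3)$.
\end{theorem}

The outcome is different if the flat reference is kept in a strong
field. Let $\bar g$ be a member of the Schwarzschild family
\begin{equation}\label{schw}
-f\big(\nu\,dt+\beta(r)\,dr\big)^2+\frac{dR^2}f+R^2d\Omega^2,\qquad
f=1-\frac{2M}R,\quad R=R(r),
\end{equation}
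with $\nu$, $f$ and $\partial_rR$ positive. Let $S$ be a sphere of
coordinate radius $r$, and let $H$ be rotationally invariant. Then $H'$
and $m$ see only the rotational average $s^\circ$ of $s\in\mathcal S$.

Every nearby time-independent spherical metric has the form
(\ref{schw}) with $M$ and $\nu$ depending on $r$. The vacuum equations,
exact or linearized, make them constant (Birkhoff's theorem). Thus
$s^\circ$ is tangent to the family. Variations of $\nu$, $\beta$ and $R$
are pure gauge. The variation of $M$ can be evaluated at infinity, where
$N$ has length $\nu$. This gives
\begin{equation}\label{mnu}
m(s)=\nu\,\delta M .
\end{equation}
For example, the Hawking mass~\cite{Hawking} equals $M$ on the whole
family. By Theorem~\ref{t1} it has $K=1/\nu$, which is $1$ for the usual
normalization of time.

Consider first the family of~\cite{SoH} with its flat reference,
evaluated on (\ref{schw}) in isotropic coordinates with $\nu=1$. The
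Freud term gives $M(1-M/2r)$. At order $M^2$, with $\phi=-M/r$, the
$c_1$ term of $U^{0j}$ vanishes and the $c_2$ term is
$-8c_2\phi\,\partial_j\phi$. So $H=M-(\frac12+2c_2)M^2/r+O(M^3/r^2)$.
Suppose that the rotational average of $h$ is, up to $O(\epsilon^2)$, a
time-dependent change of $M$ in these coordinates. The same then holds
for each limiting drift, and we obtain
\begin{equation}\label{iso}
\langle\dot H\rangle=\Big[1-(1+4c_2)\frac Mr
+O\Big(\frac{M^2}{r^2}\Big)\Big]\dot W+o(\epsilon^2).
\end{equation}
With a flat reference, the independence of $c_2$ found in~\cite{SoH}
therefore does not extend to relative order $M/r$.

The higher order terms can be removed by the four-dimensional isometric
matching of Chen, Liu and Nester~\cite{CLN}, which requires $g=\eta$ on
$S$. We need it only for the monopole. Assume that $\bar g=\eta$ on $S$
and that the rotational average of $h$ vanishes on $S$ at all times. For
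(\ref{schw}), matching means that on $S$
\begin{equation}\label{match}
R=r,\qquad\beta=0,\qquad\partial_rR=\sqrt f,\qquad\nu=1/\sqrt f .
\end{equation}
The last term of (\ref{three}) then vanishes on $S$. For the
coefficients (\ref{line}), $H$ is exactly $\lambda$ times the ADM
integral plus $2(1-\lambda)X$, both evaluated on $g-\eta$. Using
(\ref{sph}) with $A=0$ on $S$, $C=R^2/r^2-1$ and $s_{00}=1-\nu^2f$, we
get
\begin{equation}\label{Hmatch}
H=\lambda\,r\big(1-\sqrt f\big)+(1-\lambda)\frac M{\sqrt f},\qquad
f=1-\frac{2M}r .
\end{equation}
For $\lambda=1$ this is the Brown-York value.

For a limiting drift, $s^\circ$ vanishes on $S$. Along a curve in
(\ref{schw}) tangent to $s^\circ$, the relations (\ref{match}), and
hence (\ref{Hmatch}), hold to first order in the curve parameter.
Differentiating (\ref{Hmatch}) and using (\ref{mnu}),
\[
H'(s)=\Big[1+(1-\lambda)\frac M{rf}\Big]\frac{\delta M}{\sqrt f},
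\qquad m(s)=\frac{\delta M}{\sqrt f}.
\]
The sufficiency argument above now gives our last result.

\begin{theorem}\label{t4}
On a Schwarzschild background, in every process with an isometrically
matched monopole, a super-potential (\ref{three}) with coefficients
(\ref{line}) satisfies
\[
\langle\dot H\rangle=\Big[1+(1-\lambda)\frac M{r-2M}\Big]\dot W
+o(\epsilon^2).
\]
If $M\ne0$ and $\dot W$ is not $o(\epsilon^2)$, it gives the correct
heating if and only if it is of Freud type.
\end{theorem}

\section{Conclusion}
Purdue, Favata, Booth and Creighton, and So tested Thorne's claim on
particular expressions. We have found exactly when it holds in a weak
field: the expression must assign the correct mass to time-independent
linearized vacuum fields. The super-potentials that pass are those whose
leading term lies on the line through Freud and M\o ller. In a strong
field, all the Hamiltonian boundary expressions (\ref{CN}) remain
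correct if the stationary background is their reference. With a matched
flat reference around a Schwarzschild mass, only the Freud point of that
line remains correct.

These results concern the mean rate at leading order in the tidal
amplitude. The necessity part of Theorem~\ref{t1} uses metrics that
satisfy the vacuum equations up to $O(\epsilon^3)$, and we have
constructed them only on a flat background. We do not claim that
converse for a general curved background.

\end{document}
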